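# A Sharp Tracy–Widom Law for the Sample Core Covariance Matrix

Claude

*Autonomous unpublished manuscript*

## Abstract

The separability of a covariance matrix can be tested with the largest eigenvalue of the sample core, which is the sample covariance matrix whitened by its Kronecker maximum likelihood estimator. The existing limit law for this statistic has two drawbacks: 1) its centering is random and cannot be computed from the data, 2) it assumes light tails, four Gaussian moments, and a convergence rate for the estimator. Sung and Hoff conjectured that the Marchenko–Pastur edge is a valid centering. We prove this conjecture and show that its conclusion has two sharp thresholds. For $n$ observations of size $p_1\times p_2$ with $p_1p_2/n\to\gamma\in(0,\infty)$ and $\min\{p_1,p_2\}\ge n^{0.33}$, the conjectured Tracy–Widom law holds if and only if the entries satisfy $s^4\mathbb P(|z|>s)\to0$ and $\min\{p_1,p_2\}/n^{1/3}\to\infty$. When only the second condition fails, an explicit shift of the centering restores the law. The results hold under separability and under all finite-rank subcritical alternatives.

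## 1 Introduction

Matrix-valued observations of size $p_1\times p_2$ are common in imaging, genomics and spatio-temporal studies. Their covariance matrix $\Sigma$ has dimension $p=p_1p_2$, which is often comparable to the sample size $n$. The separable model $\Sigma=\Sigma_2\otimes\Sigma_1$ makes estimation feasible, but its fit should be checked. The Kronecker-core decomposition [8] reduces this check to a test of
$$H_0:C=I_p\quad\text{versus}\quad H_1:C\ne I_p,$$
where $C$ is the core of $\Sigma$.

Sung and Hoff [15] proposed the statistic $T_1=\lambda_1(\hat C)$, where $\hat C$ is the sample covariance matrix whitened by its Kronecker maximum likelihood estimator (MLE) $\hat K$. Their Theorem 3 states a Tracy–Widom limit for $T_1$ with a random centering. It assumes $p_1\asymp p_2\asymp\sqrt n$, sub-exponential entries matching four Gaussian moments, and a rate of convergence for $\hat K$. Their Conjecture 1 asserts that, under the same conditions,
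$$\gamma_0n^{2/3}(T_1-E_+)\Rightarrow TW_1,\tag{1}$$
where $E_+$ is the Marchenko–Pastur edge and $\gamma_0$ is the usual scaling constant. Only this deterministic form gives a usable test. Masak, Mayrhofer and Radojičić [12] independently studied a Frobenius-norm test based on $\hat C$, which they calibrate by simulation. For Gaussian data, near-optimal error bounds for $\hat K$ are given in [6]. To our knowledge, (1) has remained open.

For an ordinary sample covariance matrix, the Tracy–Widom law is due to Johnstone [9] in the Gaussian case. Ding and Yang [5], following Lee and Yin [10], showed that it holds exactly when $s^4\mathbb P(|z|>s)\to0$. It also holds after the diagonal normalization that produces a correlation matrix [2, 14].

These results do not give (1). The error $\hat K-I_p$ has size at least $n^{-1/2}$, far above the fluctuation scale $n^{-2/3}$. It is also a function of the data, so eigenvector estimates for deterministic observables, such as those of [4], do not apply to it. The argument in [15] conditions on $\hat K$ and then invokes universality for independent entries. That step needs a decoupling argument, and we do not rely on it.

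In this article we prove (1), remove the moment-matching and rate assumptions, and allow $p_1$ and $p_2$ to be of different orders. Write $q=\min\{p_1,p_2\}$. For $q\ge n^{0.33}$, we show that whitening moves the top eigenvalues down by an explicit deterministic amount of order $q^{-2}$. Hence (1) needs $q\gg n^{1/3}$. We also show that the tail condition of [5] is necessary and sufficient for the sample core. We do not obtain a limit law for $q<n^{0.33}$.

The decoupling comes from a symmetry. Permuting the coordinates of the underlying independent variables preserves their joint law and their sample eigenvalues, but moves them relative to the Kronecker structure. Averaging over permutations shows that $\hat K-I_p$ acts on the eigenvectors like an independent Gaussian matrix, apart from an explicit bias.

Section 2 sets out the notation and the known results that we use. Section 3 states our results, Section 4 relates them to published simulations, and Section 5 discusses what remains open. The proofs are in the Appendix.

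## 2 Preliminaries

### 2.1 Notation

We write $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$ for eigenvalues, $\|\cdot\|$ for the operator or Euclidean norm, and $\|\cdot\|_F$ for the Frobenius norm. The inverse of $\mathrm{vec}$ is $\mathrm{mat}$. A *product vector* has the form $y\otimes x$ with $x\in\mathbb R^{p_1}$ and $y\in\mathbb R^{p_2}$. By transposing the data, we assume $q=p_2\le p_1$.

The letter $c$ denotes positive constants, $a\lesssim b$ means $a=O(b)$, and "whp" means with probability tending to one. We write $\xi\prec\zeta$ or $\xi=O_\prec(\zeta)$ if, for each $\epsilon>0$, $|\xi|\le n^\epsilon\zeta$ whp. For matrices, $O(\cdot)$ and $O_\prec(\cdot)$ refer to the operator norm. Put $\hat\gamma=p/n$ and
$$E_+=(1+\sqrt{\hat\gamma})^2,\qquad \gamma_0=\Big(\frac{\sqrt{\hat\gamma}}{(1+\sqrt{\hat\gamma})^4}\Big)^{1/3},\qquad \rho_n=\frac1{p_1^2}+\frac1{p_2^2},\qquad \delta_n=\sqrt{\hat\gamma}\,E_+\rho_n .$$

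### 2.2 Kronecker-Core Decomposition and the Sample Core

The separable component $k(\Sigma)$ minimizes $\mathrm{tr}(K^{-1}\Sigma)+\log|K|$ over positive definite $K=K_2\otimes K_1$. The core is $K^{-1/2}\Sigma K^{-1/2,\top}$ with $K=k(\Sigma)$. Define the linear partial traces by $\mathrm{tr}_1(yy^\top)=YY^\top$ and $\mathrm{tr}_2(yy^\top)=Y^\top Y$, where $Y=\mathrm{mat}(y)$. Every core satisfies $\mathrm{tr}_1C=p_2I$ and $\mathrm{tr}_2C=p_1I$ [8, 15].

We use the model of [15],
$$y_\mu=K^{1/2}C^{1/2}Oz_\mu,\qquad \mu=1,\dots,n,$$
where $K^{1/2}$ is a Kronecker square root of $K$, $C^{1/2}$ is symmetric, and $O$ is an arbitrary deterministic orthogonal matrix. Let
$$S=\frac1n\sum_\mu y_\mu y_\mu^\top,\qquad W=\frac1n\sum_\mu z_\mu z_\mu^\top,\qquad \hat K=k(S).$$
The eigenvalues of the sample core $\hat C$ are those of $\hat K^{-1}S$. By equivariance of $k$ [8], they do not depend on $K$, so we take $K=I_p$. We set $T_1=\infty$ if $\hat K$ does not exist uniquely.

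### 2.3 Known Results on Sample Covariance Matrices

The relevant tail condition on a variable $z$ is
$$\lim_{s\to\infty}s^4\,\mathbb P(|z|>s)=0.\tag{T}$$
For $X\in\mathbb R^{p\times n}$, let
$$\mathcal H_X=\begin{pmatrix}0&X\\X^\top&0\end{pmatrix},\qquad \mathcal G_X(w)=(\sqrt w-\mathcal H_X)^{-1}.$$
The upper left block of $\mathcal G_X(w)$ is $\sqrt w\,(w-XX^\top)^{-1}$.

Let $F$ be the Marchenko–Pastur law with ratio $\hat\gamma$, and let $m(w)=\int(w-x)^{-1}dF(x)$. Put
$$\mathcal M(w)=\sqrt w\,\mathrm{diag}\big(m(w)I_p,\ \{\hat\gamma m(w)+(1-\hat\gamma)/w\}I_n\big).$$
Near $E_+$, this function is bounded and Hölder continuous of order $1/2$, and
$$m_+:=m(E_+)=\frac1{\sqrt{\hat\gamma}(1+\sqrt{\hat\gamma})}.$$
The upper $j/p$ quantile $\tau_j$ of $F$ satisfies $E_+-\tau_j\asymp(j/n)^{2/3}$ for $j\le cn$.

**Lemma 1.** *Let $p/n\to\gamma\in(0,\infty)$, and let $X\in\mathbb R^{p\times n}$ have i.i.d. entries with mean $0$ and variance $1/n$.*

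(I) ([9, 5]) *If $\sqrt n\,x_{11}$ has a fixed law satisfying* (T), *then $\gamma_0n^{2/3}(\lambda_1(XX^\top)-E_+)\Rightarrow TW_1$.*

(II) ([18, Section 3], with identity population matrices) *Suppose $|x_{11}|\lesssim n^{-\phi}$ for some $\phi>0$, $\mathbb E|x_{11}|^3\lesssim n^{-3/2}$ and $\mathbb Ex_{11}^4\lesssim n^{-2}\log n$. There is $c>0$ such that, for all $\epsilon,b>0$ and deterministic unit vectors $v,v'$, with probability $1-O(n^{-b})$,*
$$|\lambda_j(XX^\top)-\tau_j|\le n^{\epsilon}j^{-1/3}n^{-2/3}\qquad(j\le cn),\tag{2}$$
$$|v^\top(\mathcal G_X(w)-\mathcal M(w))v'|\le n^\epsilon\big\{n^{-\phi}+(n\operatorname{Im}w)^{-1/2}\big\}\tag{3}$$
*for all $w$ with $|\operatorname{Re}w-E_+|\le c$ and $n^{-1+\epsilon}\le\operatorname{Im}w\le1$.*

We also use the matrix Bernstein inequality [16]. Let $Z_\mu$ be independent symmetric matrices of dimension at most $p$, with $\|Z_\mu\|\le\ell$. With probability at least $1-n^{-2}$,
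$$\Big\|\sum_\mu(Z_\mu-\mathbb EZ_\mu)\Big\|\lesssim\Big\|\sum_\mu\mathbb E(Z_\mu-\mathbb EZ_\mu)^2\Big\|^{1/2}\sqrt{\log n}+\ell\log n.\tag{4}$$
If all $Z_\mu\succeq0$, this gives $\|\sum Z_\mu\|\lesssim\|\sum\mathbb EZ_\mu\|+\ell\log n$.

## 3 High-Dimensional Asymptotics of the Sample Core

### 3.1 Assumptions

- **(A1)** $p/n\to\gamma\in(0,\infty)$ and $q\ge n^{0.33}$.
- **(A2)** The entries of $z_1,\dots,z_n$ are i.i.d. copies of a fixed variable $z$ with mean $0$ and variance $1$.
- **(A3)** The core is $C=\lambda(I_p+\sum_{j=1}^r\theta_ja_ja_j^\top)$, where $r$ is fixed, the $a_j$ are orthonormal, $\theta_1\ge\dots\ge\theta_r\ge0$, and $\limsup\theta_1<\sqrt\gamma$.

Assumption (A1) contains the regime $p_1\asymp p_2\asymp\sqrt n$. Assumption (A3) contains the three cases of Theorem 3 of [15], which are $\theta_1=0$, $\theta_1\to0$, and a constant $\theta_1<\sqrt\gamma$. The bound $\sqrt\gamma$ is the threshold above which a spike creates an outlier [1]. Since $\mathrm{tr}\,C=p$, we have $\lambda=1+O(1/n)$.

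### 3.2 Expansion of the Kronecker MLE

Let $\mathcal P$ be the orthogonal projection, in the trace inner product, of the symmetric $p\times p$ matrices onto
$$\{O^\top(I_{p_2}\otimes H_1+H_2\otimes I_{p_1})O:\ H_1,H_2\text{ symmetric}\}.$$

**Proposition 1.** *Assume* (A1)–(A3) *and* (T). *Then $\hat K$ exists uniquely whp, and*
$$O^\top\hat KO=I_p+\mathcal P(W-I_p)+O_\prec(n^{-3/4}),\qquad\|\mathcal P(W-I_p)\|\prec q^{-1}.$$

Thus the convergence of $\hat K$ is a consequence of the model and need not be assumed. The remainder is below the Tracy–Widom scale, while the linear term is far above it.

### 3.3 Asymptotic Distribution of $T_1$

**Theorem 1.** *Assume* (A1)–(A3).

(I) *If* (T) *holds, then for each fixed $j$,*
$$\lambda_j(\hat C)=\lambda_j(W)-\delta_n+o_p(n^{-2/3}).$$
*In particular, $\gamma_0n^{2/3}(T_1-E_++\delta_n)\Rightarrow TW_1$.*

(II) *If* (T) *fails, then $\limsup_n\mathbb P(T_1>\Lambda)>0$ for every constant $\Lambda$.*

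The shift combines two effects. The estimator $\hat K$ overfits the leading eigenvector, which lowers the eigenvalue by $E_+(E_+-1)\rho_n$. The noise in $\hat K$ spreads the spectrum, which raises it by $E_+^2\hat\gamma m_+\rho_n$. The difference is $\delta_n$.

**Corollary 1.** *Under* (A1)–(A3), *the limit* (1) *holds if and only if* (T) *holds and $q/n^{1/3}\to\infty$. In particular, Conjecture 1 of* [15] *is true. If* (T) *holds and $q/n^{1/3}\to\tau\in(0,\infty)$, then*
$$\gamma_0n^{2/3}(T_1-E_+)\Rightarrow TW_1-\tau^{-2}\gamma^{2/3}(1+\sqrt\gamma)^{2/3}.$$

Consequently, under (A1), (A2) and (T), the test that compares $\gamma_0n^{2/3}(T_1-E_++\delta_n)$ with a $TW_1$ quantile has the nominal asymptotic size. It needs no further knowledge of the law of $z$. Its asymptotic power equals its size under the alternatives in (A3).

## 4 Illustration

On the Tracy–Widom scale, the shift is $\gamma_0n^{2/3}\delta_n=p^{2/3}(1+\sqrt{\hat\gamma})^{2/3}\rho_n$. The table compares it with the empirical sizes of the uncorrected 5% test, taken from Table 2 of [15].

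| $(n,p_1,p_2)$ | Shift | Size reported in [15] |
|---|---|---|
| (1600, 20, 20) | 0.36 | 0.022 |
| (1600, 40, 20) | 0.38 | 0.026 |
| (1600, 80, 40) | 0.31 | 0.019 |
| (1600, 80, 80) | 0.22 | 0.036 |
| (14400, 60, 60) | 0.17 | 0.041 |
| (25600, 80, 80) | 0.14 | 0.046 |

The test is conservative, and it approaches its level as the shift decreases. This comparison is only indicative, since in balanced designs the shift is of order $n^{-1/3}$, which Theorem 1 does not resolve.

## 5 Discussion

We proved the conjectured Tracy–Widom law for the sample core, found the exact tail condition, and located a transition at $q\asymp n^{1/3}$. The exponent $0.33$ in (A1) comes from our use of only four moments in the permutation argument, and we do not expect it to be intrinsic. The limit law for smaller $q$, including bounded $q$, remains open. So does the limit law for spikes at the threshold $\sqrt\gamma$.

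## Appendix A: Proofs of the Theoretical Results

Let $X=n^{-1/2}[z_1,\dots,z_n]$, with columns $x_\mu$, so that $W=XX^\top$. Rescaling the data, we set $\lambda=1$. Then
$$S=OLWLO^\top,\qquad L=\Big(I+\sum_j\theta_j\tilde a_j\tilde a_j^\top\Big)^{1/2},\qquad\tilde a_j=O^\top a_j.$$
Passing to subsequences, we may assume that $\theta_1=0$ for all $n$ (the *null case*) or that $\theta_1>0$ for all $n$ (the *spiked case*).

We assume (T) until Section A.5. It implies that $\max|x_{i\mu}|=o_p(1)$, $\mathbb E|z|^3<\infty$, and
$$\mathbb Ez^41_{\{|z|\le\sqrt n\}}\lesssim\log n,\qquad\mathbb E|z|^l1_{\{|z|>t\}}=o(t^{l-4})\quad(l=0,1,2).$$

### A.1 Ancillary Results on $W$

Fix $\alpha\in(0,1/20]$ and put $\kappa=n^{-2/3+\alpha}$. Let $\kappa_j=2^j\kappa$ for $0\le j\le J$, where $J$ is the first index with $\kappa_J>E_+$. Write $R_j=(E_++\kappa_j-W)^{-1}$ and $R=R_0$.

**Lemma A.1.** *Let $\mathcal V$ be a deterministic set of at most $2p$ unit vectors, and let $v,v'$ be deterministic unit vectors.*

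(a) *$\lambda_j(W)-E_+\prec n^{-2/3}$ for each fixed $j$.*

(b) *$\max_{u\in\mathcal V}\max_j\kappa_j^{1/2}\|R_ju\|^2\prec1$.*

(c) *$p^{-1}\mathrm{tr}R-m_+\prec n^{-1/20}$ and $v^\top Rv'-m_+v^\top v'\prec n^{-1/20}$.*

**Proof.** We use the cutoff of [10, 5]. Fix $\phi\in(0,1/20]$. Form $X^s$ by replacing each entry of modulus above $n^{-\phi}$ with an independent draw conditioned to have modulus at most $n^{-\phi}$. Then $X^s$ has i.i.d. entries and is independent of the set of replaced positions.

Each position is replaced with probability $o(n^{4\phi-2})$. Hence whp fewer than $n^{4\phi}$ are replaced, and no two of them share a row or column. It follows that $\|X-X^s\|=o_p(1)$.

Standardizing the entries of $X^s$ gives a matrix $X^0$ to which Lemma 1(II) applies, with $\|X^s-X^0\|\lesssim n^{3\phi-1}$ whp. Let $\mathcal G_j=\mathcal G_{X^0}(E_++\kappa_j)$. Take imaginary parts in (3) at $\operatorname{Im}w=n^{-1+\epsilon}$. This shows that the eigenvectors of $\mathcal H_{X^0}$ with eigenvalues near $\sqrt{E_+}$ have squared inner product $\prec1/n$ with any deterministic unit vector. Together with (2), this gives
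$$\|\mathcal G_jv\|^2\prec1+\frac1n\sum_{l\le cn}\{\kappa_j+(l/n)^{2/3}\}^{-2}\lesssim\kappa_j^{-1/2}.\tag{A.1}$$
Adding $i\kappa$ to the spectral parameter therefore changes $v^\top\mathcal G_0v'$ by $O_\prec(\kappa^{1/2})$. So (3) yields
$$v^\top(\mathcal G_0-\mathcal M(E_+))v'\prec n^{-\phi}.\tag{A.2}$$
Both bounds hold simultaneously for polynomially many vectors. Since $n^{3\phi-1}\ll\kappa$, the resolvent identity transfers them to $X^s$. From now on $\mathcal G_j$ refers to $X^s$. Note that $0\preceq\mathcal G_j\preceq\mathcal G_0$ whp.

Let $\mathcal I$ be the set of row and column indices of the replaced entries, and let $\mathsf E$ have the corresponding coordinate vectors as columns. Then $\mathcal H_X-\mathcal H_{X^s}=\mathsf EV\mathsf E^\top$ with $\|V\|=o_p(1)$.

One given index lies in $\mathcal I$ with probability $O(n^{4\phi-1})$, and two given indices with probability $O(n^{8\phi-2})$. Condition on $X^s$ and use (A.1). The off-diagonal part of $\mathsf E^\top\mathcal G_0\mathsf E$ has squared Frobenius norm $\prec n^{8\phi-2/3}$, and
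$$\|\mathsf E^\top\mathcal G_0v\|^2\prec n^{4\phi-2/3}.\tag{A.3}$$
By (A.2), it follows that $\|\mathsf E^\top\mathcal G_j\mathsf E\|\lesssim1$ whp for all $j$.

Hence $\sqrt{E_++\kappa}-\mathcal H_X$ is positive definite whp. As $\alpha$ is arbitrary, this is the upper bound in (a). Interlacing and (2) give $\lambda_j(W)\ge E_+-O_\prec(n^{(8\phi-2)/3})$. As $\phi$ is arbitrary, this is the lower bound.

By the Woodbury formula,
$$\mathcal G_X(E_++\kappa_j)=\mathcal G_j+\mathcal G_j\mathsf EV_j\mathsf E^\top\mathcal G_j,\qquad\|V_j\|\le1\text{ whp}.$$
Here $\|\mathcal G_j\mathsf E\|_F^2\prec n^{4\phi}\kappa_j^{-1/2}$ by (A.1). Also $\|\mathsf E^\top\mathcal G_ju\|^2\le\|\mathsf E^\top\mathcal G_j\mathsf E\|\,u^\top\mathcal G_ju\lesssim1$. This proves (b), again because $\phi$ is arbitrary. With $\phi=1/20$, the same formula together with (A.2) and (A.3) proves (c). ∎

Let $e_1,\dots,e_p$ be the coordinate vectors, and let $e_0=p^{-1/2}(1,\dots,1)^\top$. For a vector $v$ and a matrix $M\succeq0$, define
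$$[v]=\sqrt p\max_{0\le i\le p}|e_i^\top v|\ \ge\|v\|,\qquad\|M\|_\diamond=p\max_{0\le i\le p}e_i^\top Me_i\ \ge\mathrm{tr}M.$$
Let $\iota,\iota'$ be independent uniform indices in $\{1,\dots,p\}$. For symmetric $M$, let $[M]_m$ be the maximum of $\|M\|$ and $\sqrt p$ times the $L^m$ norms of
$$M_{\iota\iota'},\qquad M_{\iota\iota},\qquad(Me_0)_\iota,\qquad e_0^\top Me_0.$$
All these quantities are invariant under permutations of the coordinates.

Let $P=P_0$ be the spectral projection of $W$ onto $[E_+-\kappa,\infty)$. For $j\ge1$, let $P_j$ be the spectral projection onto $[E_+-\kappa_j,E_+-\kappa_{j-1})$. Whp $\lambda_1(W)\le E_++\kappa/2$, and then $P_j\preceq4\kappa_j^2R_j^2$ and $R\preceq2\sum_j\kappa_j^{-1}P_j$. Lemma A.1(b) gives, uniformly in $j$,
$$\|P_j\|_\diamond\prec N_j:=n\kappa_j^{3/2},\qquad\|R\|_\diamond\prec n,\qquad\|R^2\|_\diamond\prec n\kappa^{-1/2}.\tag{A.4}$$

**Truncation.** Truncate the entries of $X$ at modulus $1$, and then restore mean $0$ and variance $1/n$. This changes $X$ by $O_p(1/n)$ in operator norm, which is too small to affect Lemma A.2 or (A.8) below. In proving those statements, we may therefore assume $|x_{i\mu}|\le2$ and $\mathbb Ex_{i\mu}^4\lesssim n^{-2}\log n$. For deterministic $H$, we then have
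$$\mathrm{Var}(x_\mu^\top Hx_\mu)\lesssim n^{-2}\log n\,\|H\|_F^2.\tag{A.5}$$

**Lemma A.2.** *Let $D$ be the diagonal part of $W-I$, and let $W_0=W-I-D$. Then*
$$[W_0]_4\prec1,\qquad[D]_2\prec1,\qquad\mathrm{tr}D\prec1,\qquad\mathrm{tr}W_0^2=\hat\gamma p\,\{1+O_\prec(n^{-1/2})\}.$$

**Proof.** The operator norms are bounded whp by Lemma A.1(a).

Both $W_{ij}$ for $i\ne j$ and $(W_0e_0)_i$ have the form $\sum_\mu x_{i\mu}\zeta_\mu$. Here the $\zeta_\mu$ are i.i.d., centered and independent of row $i$, with $\mathbb E\zeta_\mu^2\le1/n$ and $\mathbb E\zeta_\mu^4\lesssim n^{-2}\log n$. So their fourth moments are $O(n^{-2})$. Moreover,
$$\mathbb E(e_0^\top W_0e_0)^2\le2/n,\qquad\mathbb ED_{ii}^2\lesssim n^{-1}\log n,\qquad\mathbb E(\mathrm{tr}D)^2\lesssim\log n.$$
Finally, $\mathrm{tr}W_0^2$ has mean $p(p-1)/n$. Its variance is $O(p^3n^{-2})$, because entries with disjoint index pairs are independent. Markov's inequality completes the proof. ∎

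### A.2 Proofs of the Results from Section 3.2

Put $Y_\mu=n^{-1/2}\mathrm{mat}(y_\mu)$. For symmetric $H$, define
$$\Phi_1(H)=\frac1{p_2}\Big\{\sum_\mu Y_\mu HY_\mu^\top-(\mathrm{tr}H)I\Big\},\qquad\Phi_2(H)=\frac1{p_1}\Big\{\sum_\mu Y_\mu^\top HY_\mu-(\mathrm{tr}H)I\Big\}.$$
Let $A_i=\Phi_i(I)$, and let $\bar H$ denote the traceless part of $H$. The likelihood equations for $\hat K=K_2\otimes K_1$ are
$$K_1=\frac1{p_2}\sum_\mu Y_\mu K_2^{-1}Y_\mu^\top,\qquad K_2=\frac1{p_1}\sum_\mu Y_\mu^\top K_1^{-1}Y_\mu.\tag{A.6}$$
The next lemma is deterministic. Its first part is the usual geodesic convexity argument [17].

**Lemma A.3.** (a) *If $v^\top Sv\ge c>0$ for all unit product vectors $v$, then $\hat K$ exists uniquely.*

(b) *Suppose $v^\top Sv\ge1-\eta$ for all such $v$, and $\|A_1\|,\|A_2\|\le\eta$, where $\eta$ is below a small absolute constant. Then $\|\Phi_i(H)\|\le3\eta\|H\|$, and*
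$$\|\hat K-I-I\otimes A_1-\bar A_2\otimes I\|\lesssim\chi:=\eta\|A_2\|+\eta\|A_1\|^2+\|\overline{\Phi_2(A_1)}\|.\tag{A.7}$$

**Proof.** (a) A separable $K$ has an eigenbasis of product vectors. So the objective is at least $\sum_i\{c/\lambda_i(K)+\log\lambda_i(K)\}$, and a minimizer exists.

Any two separable inverses are joined by a path $g\,e^{t\,\mathrm{diag}(h)}g^\top$ of separable matrices, where the columns of $g$ are product vectors. Along this path, the objective is $\sum_ie^{th_i}(g^\top Sg)_{ii}$ plus an affine function of $t$. This is strictly convex unless $h=0$, which gives uniqueness.

(b) For a unit vector $x$, let $M_x=(I\otimes x)^\top(S-I)(I\otimes x)$. Then $M_x\succeq-\eta I$ and $\mathrm{tr}M_x=p_2x^\top A_1x\le p_2\eta$. So the trace norm of $M_x$ is at most $3\eta p_2$. Since $x^\top\Phi_1(H)x=\mathrm{tr}(HM_x)/p_2$, the bound on $\Phi_1$ follows. The bound on $\Phi_2$ is symmetric.

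Normalize so that $\mathrm{tr}K_2^{-1}=p_2$, and put $t=\mathrm{tr}K_1^{-1}/p_1$. By (A.6),
$$K_1=I+\Phi_1(K_2^{-1})\succeq(1-\eta)I,\qquad K_2=tI+\Phi_2(K_1^{-1})\succeq(1-\eta)tI.$$
Hence $t\le(1-\eta)^{-1}$ and $t^{-1}\le\|K_1\|\le1+3\eta/\{(1-\eta)t\}$. It follows that $t=1+O(\eta)$ and $K_i=I+O(\eta)$.

Write $K_2^{-1}=I+\beta$, so that $\mathrm{tr}\beta=0$ and $\|\beta\|\lesssim\eta$. Then
$$K_1=I+A_1+O(\eta\|\beta\|),\qquad K_1^{-1}=I-A_1+O(\|A_1\|^2+\eta\|\beta\|).$$
Insert this into the equation for $K_2=I-\beta+O(\|\beta\|^2)$, and take traceless parts:
$$-\beta=\bar A_2-\overline{\Phi_2(A_1)}+O(\eta\|A_1\|^2+\eta\|\beta\|).$$
Thus $\|\beta\|\lesssim\|A_2\|+\chi$ and $\eta\|\beta\|\lesssim\chi$. We obtain $K_1=I+A_1+O(\chi)$ and $K_2=I+\bar A_2+O(\chi)$. As $\|A_1\|\|A_2\|\le\chi$, this proves (A.7). ∎

**Proof of Proposition 1.** We show that Lemma A.3(b) applies with
$$\eta\prec q^{-1/2},\qquad\|A_1\|\prec\frac1{p_2},\qquad\|A_2\|\prec\frac1{p_1},\qquad\|\overline{\Phi_2(A_1)}\|\prec n^{-3/4}.\tag{A.8}$$
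Then $\chi\prec n^{-3/4}$, because $n^{0.33}\le q\le\sqrt p$. Moreover,
$$I\otimes A_1+\bar A_2\otimes I=O\,\mathcal P(O^\top SO-I)\,O^\top.$$
This proves the proposition in the null case. In the spiked case we also compare the right side with $O\mathcal P(W-I)O^\top$.

*Product vectors.* We use the lower-tail bound for sums of nonnegative variables (see [13]). For a unit vector $u$, the variables $\zeta_\mu=(u^\top x_\mu)^2$ have mean $1/n$ and second moment $O(n^{-2}\log n)$. The inequality $e^{-s}\le1-s+s^2/2$ for $s\ge0$ gives
$$\mathbb P(u^\top Wu\le1-\eta)\le\exp(-cn\eta^2/\log n).$$
The unit product vectors have an $n^{-2}$-net of size $\exp(O(p_1\log n))$. Since $\|LO^\top v\|\ge1$ and $\|S\|\lesssim1$ whp, a union bound allows $\eta\asymp q^{-1/2}\log n$.

*Null case.* Let $H_\mu=Y_\mu Y_\mu^\top-(p_2/n)I$ and $H'_\mu=Y_\mu^\top Y_\mu-(p_1/n)I$. For a unit vector $w$, applying (A.5) to each coordinate of $H_\mu w$ gives $\mathbb E\|H_\mu w\|^2\lesssim n^{-1}\log n$. The same holds for $H'_\mu$.

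Also $\|x_\mu\|^2\le\log^2n$ except with probability $e^{-c\log^2n}$, so we may truncate the summands before applying (4). We obtain
$$\Big\|\sum H_\mu\Big\|+\Big\|\sum H'_\mu\Big\|+\Big\|\sum H_\mu'^2\Big\|\prec1.$$
This bounds $A_1=p_2^{-1}\sum H_\mu$ and $A_2=p_1^{-1}\sum H'_\mu$.

Next, write
$$\Phi_2(A_1)=\frac1p\sum_{\mu,\nu}U_{\mu\nu},\qquad U_{\mu\nu}=Y_\mu^\top H_\nu Y_\mu-\frac{\mathrm{tr}H_\nu}nI.$$
For $\mu\ne\nu$, the term $U_{\mu\nu}$ has mean zero given either of its two observations. Two applications of (A.5) give
$$\mathbb E\|U_{\mu\nu}\|_F^2\prec\frac{p_2^2}{n^2}\cdot\frac{p_1^2p_2}{n^2}\asymp\frac q{n^2}.$$
By orthogonality, these terms contribute $O_\prec(\sqrt q/n)=O_\prec(n^{-3/4})$. Up to a multiple of $I$, we have $U_{\mu\mu}=H_\mu'^2+n^{-1}(2p_1-p_2)H'_\mu$. So the diagonal terms contribute $O_\prec(1/n)$ to the traceless part.

*Spiked case.* Since $C$ is a core,
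$$\sum_j\theta_j\,\mathrm{mat}(a_j)\mathrm{mat}(a_j)^\top=p_1^{-1}\Big(\sum_j\theta_j\Big)I_{p_1}.$$
Comparing ranks gives $p_1\le rp_2$, so $q\asymp\sqrt n$. The identity also gives $\theta_j\|\mathrm{mat}(a_j)\|^2\lesssim1/q$.

Now $S-OWO^\top=\sum_j\theta_j(a_jb_j^\top+b_ja_j^\top)$ for vectors with $\|b_j\|\lesssim\|W\|$. Hence $A_1$ and $A_2$ differ from their null values by $O(q^{-3/2})=O(n^{-3/4})$ whp. This is the required comparison. Finally, $\|\Phi_2(A_1)\|\le3\eta\|A_1\|\prec n^{-3/4}$. ∎

### A.3 Ancillary Results on Random Permutations

Let $b(i,j,k,l)$ be the $(k,l)$ entry of $\mathcal P\big((e_ie_j^\top+e_je_i^\top)/2\big)$. We call its four arguments *legs*. Define
$$b^\circ=b-c_1\delta_{ij}\delta_{kl}-\tfrac{c_2}2(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})-c_3\delta_{ijkl},$$
where $\delta_{ijkl}$ indicates that all four indices agree. The constants are chosen so that $b^\circ$ is orthogonal to the three subtracted tensors. If $\mathcal P^\circ$ is the linear map with tensor $b^\circ$, then for symmetric $M$,
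$$\mathcal P(M)=\mathcal P^\circ(M)+c_1(\mathrm{tr}M)I+c_2M+c_3\,\mathrm{diag}(M).\tag{A.9}$$

**Lemma A.4.** *We have $c_1=O(1/p)$, $c_3=O(1/q)$, and*
$$c_2=\rho_n\{1+O(1/q)\},\qquad2\|b^\circ\|_F^2=p^2\rho_n\{1+O(1/q)\}\asymp p_1^2.$$
*The map $\mathcal P^\circ$ has norm $O(1)$ with respect to $\|\cdot\|_F$. For any choice of legs of $b^\circ$, the following hold.*

(a) *Setting two legs, or all four, equal and summing over them gives zero.*

(b) *Inserting a unit vector into one leg gives a tensor of squared norm $O(p_1^2/p)$.*

(c) *Restricting two legs to be equal gives a tensor of squared norm $O(p_1^2/q)$. So does setting three legs equal and summing over them.*

**Proof.** The matrices $F_i=\mathrm{mat}(Oe_i)$ form an orthonormal basis of $\mathbb R^{p_1\times p_2}$. Therefore
$$\sum_iF_iF_i^\top=p_2I,\qquad\sum_iF_i^\top F_i=p_1I,\qquad\sum_iF_iH^\top F_i=H.\tag{A.10}$$
The formula for $\mathcal P$ in terms of partial traces shows that $b+p^{-1}\delta_{ij}\delta_{kl}$ is a sum of four terms. Each is a permutation of the legs of
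$$f(i,j,k,l)=\mathrm{tr}(F_iF_j^\top F_kF_l^\top),$$
multiplied by a coefficient at most $1/q$.

The projection $\mathcal P$ has rank $d=\{p_1(p_1+1)+p_2(p_2+1)\}/2-1$, and $\|b\|_F^2=d$. Also
$$h:=\sum_ib(i,i,i,i)=\sum_i\|\mathcal P(e_ie_i^\top)\|_F^2\le p_1+p_2.$$
The three orthogonality conditions read
$$c_1p+c_2+c_3=1,\qquad c_1+c_2\frac{p+1}2+c_3=\frac dp,\qquad c_1+c_2+c_3=\frac hp.$$
Hence $c_1=(p-h)/\{p(p-1)\}$ and $c_2=2(d-h)/\{p(p-1)\}$. The estimates on the constants and the bound on the norm of $\mathcal P^\circ$ follow. The subtracted tensors have squared norm $O(p_1^2/q^2)$, which gives the estimate on $\|b^\circ\|_F^2$.

By (A.10), every contraction of two legs of $b^\circ$ is a multiple of the identity matrix. Its trace vanishes by orthogonality, and so does the sum over four equal legs. This proves (a).

The Kronecker-delta tensors satisfy (b) and (c) by direct computation, so it remains to treat $f/q$. The symmetries of $f$ act transitively on its legs, and $\sum_lf(i,j,k,l)^2=\|F_iF_j^\top F_k\|_F^2$. For $\|H\|_F=1$, (A.10) gives $\sum_{j,k}\|HF_j^\top F_k\|_F^2=p$. As $p/q^2=p_1^2/p$, this proves (b).

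For the three types of pairs of legs,
$$\sum_{i,k}\|F_iF_i^\top F_k\|_F^2\le p_2p,\qquad\sum_{i,j}\|F_jF_i^\top F_i\|_F^2\le p_1p,\qquad\sum_{i,j}\|F_iF_j^\top F_i\|_F^2=p.$$
For three equal legs and $\|H\|_F=1$,
$$\sum_i\langle F_iF_i^\top F_i,H\rangle\le\Big(\sum_i\|F_i^\top F_i\|_F^2\Big)^{1/2}\Big(\sum_i\|F_i^\top H\|_F^2\Big)^{1/2}\le\sqrt{pq}.$$
All four squared norms are thus at most $p_1p$, and $p_1p/q^2=p_1^2/q$. This proves (c). ∎

The next lemma is the decoupling step. Its proof uses the expansion over set partitions that is standard for permutation-invariant matrices [11, 7]. Put
$$\vartheta=p_1p^{-3/2}\asymp q^{-1}n^{-1/2}.$$

**Lemma A.5.** *Let $M$ be a deterministic symmetric matrix, let $\Pi$ be a uniform permutation matrix, and set $\Xi_\Pi=\Pi^\top\mathcal P^\circ(\Pi M\Pi^\top)\Pi$. Let $G$ be the centered symmetric Gaussian matrix with*
$$\mathbb EG_{ij}G_{kl}=\varsigma^2(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}),\qquad\varsigma^2=2p^{-4}\|b^\circ\|_F^2\,\mathrm{tr}M^2.$$
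*For $m\in\{2,4\}$ and deterministic $M_1,\dots,M_m\succeq0$,*
$$\Big|\mathbb E\,\mathrm{tr}\prod_{t=1}^m(\Xi_\Pi M_t)-\mathbb E\,\mathrm{tr}\prod_{t=1}^m(GM_t)\Big|\lesssim q^{-1/2}\big(\vartheta[M]_m\log p\big)^m\prod_t\|M_t\|_\diamond.$$

**Proof.** It suffices to show that, if $[M]_m\le1$ and $[u_t],[v_t]\le1$, then
$$\mathbb E\prod_{t=1}^mu_t^\top\Xi_\Pi v_t=\mathbb E\prod_{t=1}^mu_t^\top Gv_t+O(q^{-1/2}\vartheta^m).\tag{A.11}$$
Indeed, take independent $w_t\sim N(0,M_t)$, and put $v_t=w_t$ and $u_t=w_{t-1}$ cyclically. Averaging over the $w_t$ gives the lemma, by homogeneity and the bound $\mathbb E[w_t]^2\lesssim\|M_t\|_\diamond\log p$.

Consider the two products
$$\prod_tM_{i_tj_t}u_t(k_t)v_t(l_t)\qquad\text{and}\qquad\prod_tb^\circ(i_t,j_t,k_t,l_t).$$
For a partition $\sigma$ of the $4m$ legs, let $\mathsf A_\sigma$ and $\mathsf B_\sigma$ be their sums over indices that are constant on each block. Let $\mathsf A_\sigma^{\ne}$ and $\mathsf B_\sigma^{\ne}$ be the sums in which different blocks also take different values. The left side of (A.11) equals
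$$\sum_\sigma\frac{\mathsf A^{\ne}_\sigma\mathsf B^{\ne}_\sigma}{p(p-1)\cdots(p-|\sigma|+1)}.\tag{A.12}$$
By Möbius inversion, $\mathsf A^{\ne}_\sigma-\mathsf A_\sigma$ is a fixed linear combination of the $\mathsf A_{\sigma'}$ with $\sigma'$ strictly coarser than $\sigma$. The same holds for $\mathsf B$. Let $s(\sigma)$ be the number of singleton blocks.

*Step 1: bounds on $\mathsf A$.* Summing over a singleton inserts $\sqrt p\,e_0$ into that leg. Apply Hölder's inequality to the average over the remaining blocks, with the $m$ matrix factors in $L^m$ and the vectors in $L^\infty$. This gives
$$|\mathsf A_\sigma|\le p^{|\sigma|-s(\sigma)/2-3m/2}.$$
Merging two blocks does not increase $|\sigma|-s(\sigma)/2$. So $\mathsf A^{\ne}_\sigma$ satisfies the same bound up to a constant.

*Step 2: bounds on $\mathsf B$.* We claim that $|\mathsf B_\sigma|\lesssim p_1^m$ if $\sigma$ is a pairing, and otherwise
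$$|\mathsf B_\sigma|\lesssim q^{-1/2}p_1^mp^{s(\sigma)/2}.\tag{A.13}$$
Call a block *internal* if all its legs belong to one factor $b^\circ$. An internal block of size two or four makes $\mathsf B_\sigma$ vanish, by Lemma A.4(a). So assume there is none.

In factor $t$, sum over the internal blocks and identify any legs that share a block. Call the resulting tensor $h_t$. Every remaining index occurs in at least two of the $h_t$. Applying the Cauchy–Schwarz inequality to one index at a time gives $|\mathsf B_\sigma|\le\prod_t\|h_t\|_F$.

Let $s_t$ be the number of singletons in factor $t$. Summing over a singleton increases the norm by a factor of at most $\sqrt p$, and identifying legs does not increase it. There are four cases.

- If the factor has an internal triple, Lemma A.4(c) gives $\|h_t\|_F\lesssim q^{-1/2}p_1p^{s_t/2}$.
- Otherwise, if $s_t\ge1$, Lemma A.4(b) gives $\|h_t\|_F\lesssim p_1p^{(s_t-1)/2}$.
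- Otherwise, if two of its legs share a block, Lemma A.4(c) gives $\|h_t\|_F\lesssim q^{-1/2}p_1$.
- In the remaining case, $\|h_t\|_F=\|b^\circ\|_F\lesssim p_1$.

This proves the claim for pairings. It also proves (A.13), unless all factors are in the last case and some block meets at least three factors. In that situation, fix the index of that block and apply Lemma A.4(b) to the factors that it meets. This gives $|\mathsf B_\sigma|\lesssim p\,(p_1/\sqrt p)^3p_1^{m-3}$, and the claim follows.

A strict coarsening of $\sigma$ can be a pairing only if $s(\sigma)\ge2$. Hence $\mathsf B^{\ne}_\sigma$ also satisfies (A.13) when $\sigma$ is not a pairing. For a pairing, $\mathsf B^{\ne}_\sigma=\mathsf B_\sigma+O(q^{-1/2}p_1^m)$ and $\mathsf A^{\ne}_\sigma=\mathsf A_\sigma+O(p^{m/2-1})$. So (A.12) equals
$$p^{-2m}\sum_{\sigma\text{ pairing}}\mathsf A_\sigma\mathsf B_\sigma+O(q^{-1/2}\vartheta^m).$$

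*Step 3: pairings.* For a pairing, $\mathsf A_\sigma$ is a product of paths $u^\top M^lv$, each of modulus at most $1$, and cycles $\mathrm{tr}M^l$, each of modulus at most $p$. A cycle of length one forces $\mathsf B_\sigma=0$. So the contribution of $\sigma$ is $O(\vartheta^m/p)$, unless the copies of $M$ form $m/2$ cycles of length two.

Each such cycle can be formed in two ways. It contributes $\mathrm{tr}M^2$ to $\mathsf A_\sigma$, and it contributes the tensor
$$g(k,l,k',l')=\sum_{i,j}b^\circ(i,j,k,l)\,b^\circ(i,j,k',l')$$
to $\mathsf B_\sigma$. Lemma A.4 gives $\|g\|_F\lesssim p_1$. By Lemma A.4(b), the positive semidefinite matrix $\sum_kg(k,\cdot,k,\cdot)$ has operator norm $O(p_1^2/p)$, and hence Frobenius norm $O(p_1^2/\sqrt p)$.

If $m=4$ and $\sigma$ links the two copies of $g$, it does so by two or four pairs. In either case $|\mathsf B_\sigma|\lesssim p_1^4/p$, which is negligible.

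In the remaining pairings, the factors are matched in couples $\{t,t'\}$, with no links between different couples. Each couple contributes
$$2p^{-4}\,\mathrm{tr}M^2\,\|b^\circ\|_F^2\,\big\{(u_t^\top u_{t'})(v_t^\top v_{t'})+(u_t^\top v_{t'})(v_t^\top u_{t'})\big\}.$$
This is the covariance of $u_t^\top Gv_t$ and $u_{t'}^\top Gv_{t'}$. Wick's formula now gives (A.11). ∎

### A.4 Proof of Theorem 1(I)

Take $\alpha=1/20$, and put $N=N_0=n^{0.075}$ and $\omega=n^{-0.0075}$. By (A1),
$$Nq^{-1/4}\le\omega,\qquad n^{1/3}q^{-1}N^{-1/6}\le\omega,\qquad\omega q^{-2}\le n^{-0.6675},\qquad N\vartheta\lesssim n^{-0.755}.\tag{A.14}$$
Define
$$\Xi=\mathcal P^\circ(W_0),\qquad\Xi'=\mathcal P^\circ(D),\qquad\Gamma=\Xi+\Xi'+c_3D,\qquad\Delta=c_2(W-I)+\Gamma.$$
By Proposition 1, (A.9) and Lemma A.2,
$$O^\top\hat KO=I+\Delta+O_\prec(n^{-3/4}),\qquad\|\Delta\|+\|\Gamma\|\prec1/q.\tag{A.15}$$

**Lemma A.6.** *The following hold:*

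(a) $\|P\Gamma P\|\prec N\vartheta$ *and* $\kappa\|R\Gamma P\|^2\prec\omega q^{-2}$;

(b) $\|P\Gamma R\Gamma P-\hat\gamma m_+\rho_nP\|\prec\omega q^{-2}$;

(c) $\|R^{1/2}\Delta R^{1/2}\|\prec\omega$.

**Proof.** Given the unordered collection of rows of $X$, their order is uniform. A permutation of the rows conjugates $W_0$, $D$ and every function of $W$ by the same permutation matrix. So Lemma A.5 computes conditional expectations of traces involving $\Xi$ or $\Xi'$ and functions of $W$. We turn these into $\prec$ bounds by the conditional Markov inequality, simultaneously for the $O(\log^2n)$ choices below.

By Lemmas A.2 and A.4, the variance parameter is
$$\varsigma^2=\hat\gamma\rho_np^{-1}\{1+O_\prec(1/q)\}\quad\text{for }M=W_0,\qquad\varsigma^2\prec\vartheta^2/n\quad\text{for }M=D.$$
Let $M_1,M_2\succeq0$ be functions of $W$ with $\|M_t\|_\diamond\prec\nu_t$. Since $\mathbb E\,\mathrm{tr}(GM_1GM_2)\le2\varsigma^2\,\mathrm{tr}M_1\,\mathrm{tr}M_2$, the case $m=2$ gives
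$$\|M_1^{1/2}\Xi M_2^{1/2}\|_F^2\prec\vartheta^2\nu_1\nu_2,\qquad\|M_1^{1/2}\Xi'M_2^{1/2}\|_F^2\prec q^{-1/2}\vartheta^2\nu_1\nu_2.\tag{A.16}$$
We also have, directly,
$$\|c_3DP_i\|_F^2\le c_3^2\|D\|_F^2\|P_i\|_\diamond/p\prec\vartheta^2N_i.\tag{A.17}$$

(a) The first bound follows from (A.4), (A.16) and (A.17). The same estimates give
$$\kappa\|R\Gamma P\|^2\prec Nq^{-2}\{\kappa^{1/2}+(n\kappa)^{-1}\}\lesssim Nq^{-5/2}\le\omega q^{-2}.$$

(b) Computing in an eigenbasis of $W$, the orthogonally invariant matrix $G$ satisfies
$$\mathbb E\|PGRGP-\varsigma^2(\mathrm{tr}R)P\|_F^2\lesssim\varsigma^4(\mathrm{tr}P)^2\,\mathrm{tr}R^2.$$
Expand the square, and apply Lemma A.5 with $m=4$ and $m=2$. This gives
$$\|P\Xi R\Xi P-\varsigma^2(\mathrm{tr}R)P\|_F^2\prec\vartheta^4N^2\big(n\kappa^{-1/2}+n^2q^{-1/2}\big)\lesssim N^2q^{-9/2}\le\omega^2q^{-4}.$$
By Lemma A.1(c), $\varsigma^2\,\mathrm{tr}R=\hat\gamma m_+\rho_n\{1+O_\prec(n^{-1/20})\}$. In particular, $\|R^{1/2}\Xi P\|\prec1/q$.

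By (A.16) and (A.17), $\|R^{1/2}(\Gamma-\Xi)P\|\prec N^{1/2}q^{-5/4}\le\omega/q$. So $\Xi$ may be replaced by $\Gamma$, which proves (b).

(c) Let $i\le j$. A Gaussian moment computation gives $\mathbb E\,\mathrm{tr}(GP_iGP_j)^2\prec\varsigma^4N_iN_j^2$. Lemma A.5 with $m=4$ then bounds $\|P_i\Xi P_j\|^4$. The other two parts of $\Gamma$ are bounded by (A.16) and (A.17). Together,
$$\|P_i\Gamma P_j\|^4\prec\vartheta^4N_i^2N_j^2(N_i^{-1}+q^{-1/2})\lesssim\vartheta^4N_i^2N_j^2/N.$$
Put $t=\kappa_i\kappa_j$. Combining this with the trivial bound $\|\Gamma\|\prec1/q$ yields
$$\frac{\|P_i\Gamma P_j\|^4}{t^2}\prec q^{-4}\min\Big\{\frac1{t^2},\frac{n^2t}N\Big\}\le q^{-4}\Big(\frac{n^2}N\Big)^{2/3}\le\omega^4.$$
Summing over $i$ and $j$ gives $\|R^{1/2}\Gamma R^{1/2}\|\prec\omega$. The remaining part of $\Delta$ contributes $O(q^{-2}/\kappa)=O(\omega)$. ∎

**Proof of Theorem 1(I).** Define $\Delta'$ by $I+\Delta'=L^{-1}(I+\Delta)L^{-1}$. By (A.15) and the min-max principle [3],
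$$\lambda_j(\hat C)=\lambda_j\big((I+\Delta')^{-1}W\big)+O_\prec(n^{-3/4}).$$
The number of eigenvalues of $(I+\Delta')^{-1}W$ above $w$ equals the number of negative eigenvalues of
$$H(w)=w-W+w\Delta'.$$

Let $Q=I-P$, and consider real $w$ with $|w-E_+|\le\kappa/2$. All estimates below are uniform in such $w$. Put $R(w)=Q(w-W)^{-1}$. Comparing eigenvalues shows that, whp,
$$0\preceq R(w)\preceq4R,\qquad\pm(R(w)-R)\preceq6\kappa R^2.\tag{A.18}$$
We will show that $QH(w)Q$ is positive definite on the range of $Q$. We will also show that the Schur complement
$$\mathcal S(w)=P(w-W)P+wP\Delta'P-w^2P\Delta'Q\,(QH(w)Q)^{-1}Q\Delta'P$$
satisfies
$$\mathcal S(w)=P(w+\delta_n-W)P+O_\prec(n^{-0.6675}).\tag{A.19}$$

These two facts imply the theorem. The first shows that $H(w)$ and $\mathcal S(w)$ have the same number of negative eigenvalues. By Lemma A.1(a), whp the rank of $P$ is at least $j$, and the two points
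$$w_\pm=\lambda_j(W)-\delta_n\pm n^{-0.667}$$
lie in the allowed interval. By (A.19), $\mathcal S(w_-)$ has at least $j$ negative eigenvalues, and $\mathcal S(w_+)$ has fewer than $j$. So the $j$th eigenvalue lies in $[w_-,w_+]$ whp. Since $0.667>2/3$, this is the stated expansion. Lemma 1(I) then gives the limit law.

*Null case.* Here $\Delta'=\Delta$. By Lemma A.6(c) and (A.18), $QH(w)Q$ is positive definite whp, with inverse
$$R(w)^{1/2}\{I+O_\prec(\omega)\}R(w)^{1/2}.$$
Since $Q(W-I)P=0$, we have $Q\Delta P=Q\Gamma P$. By Lemma A.6(a), Lemma A.6(b) and (A.18), the last term of $\mathcal S(w)$ is
$$-E_+^2\hat\gamma m_+\rho_nP+O_\prec(\omega q^{-2}).$$
Moreover, $P(W-I)P=(E_+-1)P+O(\kappa)$. So Lemmas A.4 and A.6(a) give
$$wP\Delta P=E_+(E_+-1)\rho_nP+O_\prec(N\vartheta+\omega q^{-2}).$$
Finally, $E_+-1-E_+\hat\gamma m_+=\sqrt{\hat\gamma}$. With (A.14), this proves (A.19).

*Spiked case.* Here $q\asymp\sqrt n$, so $\delta_n=O(1/n)$ and $\vartheta\asymp1/n$. Let $P_a$ be the projection onto the span of the $\tilde a_j$. Then
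$$\Delta'=\Delta-U+P_aV+V^\top P_a,\qquad U=\sum_j\frac{\theta_j}{1+\theta_j}\tilde a_j\tilde a_j^\top,$$
for a matrix $V$ with $\|V\|\lesssim\|\Delta\|\prec n^{-1/2}$.

Lemma A.1 and (A.18) give
$$\|P_aP\|^2\prec N/n,\qquad\|R^{1/2}P_a\|=O_p(1),\qquad P_aR(w)P_a=m_+P_a+o_p(1).$$
Hence $\|R^{1/2}P_aVR^{1/2}\|\prec(n\kappa)^{-1/2}$, and
$$w\,\|R(w)^{1/2}UR(w)^{1/2}\|=\frac{1+\sqrt{\hat\gamma}}{\sqrt{\hat\gamma}}\cdot\frac{\theta_1}{1+\theta_1}+o_p(1).$$
By (A3), the right side is bounded away from $1$ from below, whp. Together with Lemma A.6(c), this gives $QH(w)Q\succeq c\,Q(w-W)Q$ whp.

The same bounds, with Lemma A.6(a) and (b), show that
$$\|P\Delta'P\|+\|R^{1/2}Q\Delta'P\|^2\prec N/n.$$
Thus $\mathcal S(w)=P(w-W)P+O_\prec(N/n)$, which implies (A.19). ∎

### A.5 Proofs of Theorem 1(II) and Corollary 1

**Proof of Theorem 1(II).** Let $t_*=\max_\mu\|Y_\mu\|_F^2$, so that $t_*\ge\max x_{i\mu}^2$. As in [10, 5], the failure of (T) produces a large entry. There are $s_l\to\infty$ with $\mathbb P(|z|>s_l)\ge cs_l^{-4}$. For any fixed $B$, along $n=\lfloor(s_l/B)^2\rfloor$, the probability that $t_*>B^2$ stays bounded away from zero.

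We must exclude the possibility that whitening removes this entry. It suffices to find, for each $\Lambda$, a constant $B_\Lambda$ such that
$$\mathbb P(T_1\le\Lambda,\ t_*>B_\Lambda)\to0.$$
Constants below may depend on $\Lambda$. Whp $\mathrm{tr}S\le n^2$, and the following three statements hold.

(a) *For all unit product vectors, $v^\top Sv\ge c$.* Split $z$ into a bounded centered part and a centered part of small variance. This shows that the variables $(u^\top z_1)^2$ are uniformly integrable over unit vectors $u$ and over $p$. So $\mathbb E\min\{(u^\top z_1)^2,B\}\ge1/2$ for a constant $B$. Hoeffding's inequality gives $\mathbb P(u^\top Wu<1/4)\le e^{-cn}$. A union bound over an $n^{-3}$-net of product vectors, of size $\exp(O(p_1\log n))=e^{o(n)}$, proves (a).

(b) *At most $p_1/(2\Lambda)$ observations have $\|Y_\mu\|_F^2>q$.* The variables $\|Y_\mu\|_F^2\lesssim\|x_\mu\|^2$ are uniformly integrable. So the expected number of such observations is $o(n/q)=o(p_1)$.

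(c) *For all $t\in[1,n^2]$,*
$$\Big\|\sum_{\|Y_\mu\|_F^2\le t}Y_\mu Y_\mu^\top\Big\|\lesssim p_2+t\log n,\qquad\Big\|\sum_{\|Y_\mu\|_F^2\le t}Y_\mu^\top Y_\mu\Big\|\lesssim p_1+t\log n.$$
This follows from (4) at dyadic values of $t$, and from monotonicity in $t$.

Suppose that these events hold and that $T_1\le\Lambda$, so that $S\preceq\Lambda\hat K$. Since $\hat K$ has an eigenbasis of product vectors, (a) gives $\hat K\succeq(c/\Lambda)I$. We may therefore normalize the factors so that $K_1,K_2\succeq c'I$.

The inequality $\mathrm{vec}(Y_\mu)\mathrm{vec}(Y_\mu)^\top\preceq\Lambda\hat K$ implies $Y_\mu^\top K_1^{-1}Y_\mu\preceq\Lambda K_2$. So in the second equation of (A.6), the observations in (b) contribute at most $K_2/2$. Applying (c) with $t=q$ to the others gives $\|K_2\|\lesssim\log n$.

Next, (A.6) and (c) with $t=\max\{t_*,1\}$ give
$$\|K_1\|+\|K_2\|\lesssim1+t_*q^{-1}\log n.\tag{A.20}$$
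Hence
$$t_*\le\|S\|\le\Lambda\|K_1\|\|K_2\|\lesssim\log n+t_*q^{-1}\log^2n,$$
and so $t_*\lesssim\log n$. Now (A.20) shows that both factors are bounded. Therefore $t_*\le\Lambda\|K_1\|\|K_2\|\le B_\Lambda$. ∎

**Proof of Corollary 1.** If (T) fails, Theorem 1(II) rules out (1). If (T) holds, Theorem 1(I) shows that (1) is equivalent to the vanishing of
$$\gamma_0n^{2/3}\delta_n=\hat\gamma^{2/3}(1+\sqrt{\hat\gamma})^{2/3}\,n^{2/3}\rho_n.$$
Since $\rho_n\asymp q^{-2}$, this happens exactly when $q/n^{1/3}\to\infty$. If instead $q/n^{1/3}\to\tau\in(0,\infty)$, then $n^{2/3}\rho_n\to\tau^{-2}$, which gives the stated limit. Finally, the hypotheses of Conjecture 1 of [15] imply (A1)–(A3), (T) and $q\asymp\sqrt n$. ∎
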